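# Bottleneck stability by rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the bottleneck distance between persistence diagrams is at most the interleaving distance. An interleaving spreads out to a module on a strip in the plane. When we sample this module in a checkerboard pattern, any two neighbouring diagonals form a single increasing path. Their barcodes are therefore two roundings of one barcode. Adding the rounding errors across the strip gives the theorem with its sharp constant. The proof uses only elementary linear algebra.

## 1. The theorem and earlier proofs

The main theorem of Gülen and McCleary [GM, Theorem 6.1] is bottleneck stability. For constructible persistence modules $M,N$ on $[0,\infty)$, over any field,

$$d_B(\partial\,\mathsf{null}_M,\ \partial\,\mathsf{null}_N)\le d_I(M,N). \tag{GM}$$

The diagram $\partial\,\mathsf{null}_M$ records the finite bars of the barcode $\mathcal B(M)$. We prove the version that also matches the infinite bars.

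**Theorem.** *If $M$ and $N$ are constructible persistence modules on $[0,\infty)$, then $d_B(\mathcal B(M),\mathcal B(N))\le d_I(M,N)$.*

Section 2 gives the definitions and constructs barcodes from scratch. Section 3 is the proof. Section 4 translates the result into the notation of (GM). None of these sections relies on a cited result.

### Earlier proofs

Stability is due to Cohen-Steiner, Edelsbrunner and Harer [CEH] for functions, and to Chazal, Cohen-Steiner, Glisse, Guibas and Oudot [CCGGO] for modules. Skraba and Turner [ST] give an elementary proof for two filtrations of one finite complex. The main proofs for modules take the following steps once barcodes have been constructed.

| Proof | Steps |
|---|---|
| Chazal et al. [CCGGO, CdSGO] | Interpolate, prove the box lemma, deduce local matchings, and join them by compactness. |
| Bauer–Lesnick [BL15, BL20] | Prove structure theorems for barcodes of submodules and quotients. Factor a morphism through its image, and bound endpoints using its kernel and cokernel. |
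| Bjerkevik [Bj] | Decompose into intervals and analyse the maps between them. Prove a rank bound by triangularity, apply Hall's theorem, and merge two one-sided matchings. |
| Gülen–McCleary [GM] | Reduce to finite posets and interpolate by colimits over downsets. Locate the critical parameters, build Galois connections between them, and apply Rota's theorem. |
| Moy [Mo] (2026) | Decompose into intervals and represent morphisms by classes of matrices. Reduce an ordered matrix, and show that its pivots give an $\varepsilon$-matching. |

The simplest of these, in my view, are those of Bauer–Lesnick, Bjerkevik and Moy. Each studies how a morphism constrains the bars of two different modules. Each must then show both that matched bars are close and that all long bars are matched.

### What is new

The proof below needs none of that analysis. Its only source of matchings is *rounding the endpoints of a single barcode*. It uses no interval decomposition, matrix reduction, duality, marriage theorem, box lemma or critical parameters. It never distinguishes long bars from short ones.

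Two ingredients are known, and both are proved again here.

* An interleaving extends to a module on a strip. This is the interpolation lemma of [CCGGO], in the form given in [CdSGO].
* Sampling a module rounds its barcode, and two modules can be compared through a sequence that alternates between them. This is the "pixelization" argument of [CCGGO].

In [CCGGO], pixelization gives only the weak bound $3\varepsilon$, and the sharp bound needs a separate argument. Applying the weak bound to $n$ interpolation steps of size $\varepsilon/n$ still gives $3\varepsilon$.

The new observation is that the loss comes entirely from passing between a module and its sample. If we sample the interpolating modules on *alternating* grids, the same sample of each module can be compared with both of its neighbours. The loss is then paid only at the two ends, and it vanishes as $n\to\infty$. To my knowledge this argument has not appeared before.

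## 2. Definitions and barcodes

A *grid* is a set $\{a,a+\delta,a+2\delta,\dots\}$ with $a\ge0$ and $\delta>0$. Let $T$ be $[0,\infty)$ or a grid. A *module* $W$ on $T$ is a functor from $T$ to finite-dimensional vector spaces. For $x\in W_s$ and $t\ge s$, write $x|_t$ for the image of $x$ in $W_t$.

The module is *constructible* if there is a finite set $S\subseteq T$, containing $\min T$, such that $W_s\to W_t$ is an isomorphism whenever $(s,t]\cap S=\varnothing$. On $[0,\infty)$ this is the notion used in [GM]. On a grid it says that the maps are eventually isomorphisms.

For $\varepsilon>0$, an *$\varepsilon$-interleaving* of modules $M,N$ on $[0,\infty)$ consists of linear maps $f\colon M_t\to N_{t+\varepsilon}$ and $g\colon N_t\to M_{t+\varepsilon}$, natural in $t$, such that $gf$ and $fg$ are the structure maps. The infimum of such $\varepsilon$ is $d_I(M,N)$.

A *bar* is a pair $0\le b\le d\le\infty$ with $b$ finite, written $[b,d)$. It is *empty* if $b=d$; empty bars are the diagonal points of a persistence diagram. A *barcode* is a finite multiset of bars, considered up to adding or deleting empty bars.

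Write $A\sim_r B$ if, after adding empty bars, there is a bijection $A\to B$ that moves each endpoint by at most $r$. Here $\infty$ may correspond only to $\infty$. The infimum of such $r$ is $d_B(A,B)$. We have

$$A\sim_r B\ \text{ and }\ B\sim_{r'}C\quad\Longrightarrow\quad A\sim_{r+r'}C. \tag{1}$$

Indeed, extend the two bijections by the identity on extra empty bars until they use the same copy of $B$, and compose them.

The first lemma is the standard description of the barcode by ranks. Its proof is the familiar elder rule.

**Lemma 1.** *A constructible module $W$ on $T$ has a unique barcode $\mathcal B(W)$ with endpoints in $T\cup\{\infty\}$ such that, for all $s\le t$ in $T$,*

$$\operatorname{rank}(W_s\to W_t)=\#\{\text{bars containing both } s\text{ and }t\}. \tag{2}$$

*Proof.* List a basis of $W_s$ for each $s\in S$, in increasing order of $s$. Call the resulting list $x_1,\dots,x_m$, with $x_i\in W_{b_i}$. Let $d_i$ be the first time $t\ge b_i$ at which $x_i|_t$ lies in the span of $x_1|_t,\dots,x_{i-1}|_t$, or $\infty$ if this never happens. This is well defined because the condition can change only at points of $S$. Once it holds, it holds at all later times.

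The vectors $x_i|_t$ with $b_i\le s$ form an initial segment of the list and span the image of $W_s\to W_t$. The dimension of their span is the number of them outside the span of their predecessors. This number is $\#\{i: b_i\le s,\ t<d_i\}$, so the bars $[b_i,d_i)$ satisfy (2).

Now suppose two barcodes satisfy (2). Delete their empty bars and cancel their common bars. If any bars remain, choose one, $[b,d)$, with least $b$ and then greatest $d$. Let $t$ be the largest remaining endpoint less than $d$. The only remaining bars containing $b$ and $t$ are the copies of $[b,d)$. These all lie in the same barcode, contradicting (2). ∎

**Lemma 2 (sampling is rounding).** *If $W$ is constructible on $T$ and $G\subseteq T$ is a grid, then $\mathcal B(W|_G)$ is obtained from $\mathcal B(W)$ by rounding every finite endpoint up to $G$.*

*Proof.* Let $\lceil a\rceil$ be the least element of $G\cup\{\infty\}$ that is at least $a$. For $u\in G$ we have $a\le u$ if and only if $\lceil a\rceil\le u$. So $[b,d)$ and $[\lceil b\rceil,\lceil d\rceil)$ contain the same points of $G$. The rounded barcode therefore satisfies (2) for $W|_G$, and uniqueness applies. ∎

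## 3. Proof of the theorem

Let $f,g$ be an $\varepsilon$-interleaving of $M$ and $N$.

**Step 1: the strip.** For $p,q\ge0$ with $|p-q|\le\varepsilon$, put

$$V(p,q)=\{(x,y)\in M_p\oplus N_q:\ f(x)=y|_{p+\varepsilon},\ \ g(y)=x|_{q+\varepsilon}\}.$$

This is the kernel of a map $M_p\oplus N_q\to N_{p+\varepsilon}\oplus M_{q+\varepsilon}$ that is natural in $(p,q)$. So $V$ is a functor on the strip, ordered coordinatewise. Once $p$ and $q$ are large, the structure maps of the source and target are isomorphisms, and hence so are those of $V$. This makes all the grid modules below constructible.

If $q=p+\varepsilon$, the first equation says $y=f(x)$, and the second then holds because $gf$ is the structure map. So on this edge of the strip $V$ is the graph of $f$. On the other edge it is the graph of $g$. Thus, naturally in $t$,

$$V(t,t+\varepsilon)\cong M_t,\qquad V(t+\varepsilon,t)\cong N_t.$$

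**Step 2: alternating samples.** Fix $n\ge1$ and let $h=\varepsilon/n$. For $k=0,\dots,n$, define a module $V^k$ on $[0,\infty)$ and a grid $G_k$ by

$$V^k_t=V(t+kh,\ t+\varepsilon-kh),\qquad 
G_k=\begin{cases}\{0,2h,4h,\dots\}&k\text{ even},\\ \{h,3h,5h,\dots\}&k\text{ odd}.\end{cases}$$

Let $B_k=\mathcal B(V^k|_{G_k})$. Since $V^0\cong M$ and $V^n\cong N$, Lemma 2 gives

$$\mathcal B(M)\sim_{2h}B_0,\qquad B_n\sim_{2h}\mathcal B(N).$$

**Step 3: the staircase.** Fix $k<n$. Passing from $V^k_t$ to $V^{k+1}_{t+h}$ adds $(2h,0)$ to $(p,q)$. Passing from $V^{k+1}_t$ to $V^k_{t+h}$ adds $(0,2h)$. The sample points of these two diagonals therefore form one increasing staircase in the strip.

Restricting $V$ to this staircase gives a module $W$ on $G_k\cup G_{k+1}=\{0,h,2h,\dots\}$. For even $k$ it is

$$V^k_0\to V^{k+1}_h\to V^k_{2h}\to V^{k+1}_{3h}\to\cdots,$$

and for odd $k$ the two superscripts are exchanged. Its restrictions to $G_k$ and $G_{k+1}$ are $V^k|_{G_k}$ and $V^{k+1}|_{G_{k+1}}$.

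By Lemma 2, $B_k$ and $B_{k+1}$ are two roundings of the same barcode $\mathcal B(W)$. Match the two roundings of each bar. A finite endpoint $t$ lies in one of the two grids, where it stays at $t$. In the other grid it rounds to $t+h$. Hence $B_k\sim_h B_{k+1}$.

**Conclusion.** We have shown that

$$\mathcal B(M)\sim_{2h}B_0\sim_h B_1\sim_h\cdots\sim_h B_n\sim_{2h}\mathcal B(N).$$

By (1), $d_B(\mathcal B(M),\mathcal B(N))\le (n+4)h=\varepsilon+4\varepsilon/n$. Let $n\to\infty$ and take the infimum over $\varepsilon$. ∎

## 4. The formulation of Gülen and McCleary

To obtain (GM) exactly as stated, we unwind its definitions. For a poset $P$, let $\bar P=\{(s,t)\in P^2:s\le t\}$ with the product order. Take $P=[0,\infty)$.

**Diagrams.** Put $\mathsf{null}_M(s,t)=\dim\ker(M_s\to M_t)$. The diagram $\partial\,\mathsf{null}_M$ is its Möbius inversion: the function on $\bar P$ whose sum over all points $\le(s,t)$ is $\mathsf{null}_M(s,t)$. By (2) and rank–nullity, $\mathsf{null}_M(s,t)$ counts the bars with $b\le s<d\le t$. Therefore

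$$\mathsf{null}_M(s,t)=\sum_{[b,d)\in\mathcal B(M),\ d<\infty}\Big(\mathbf 1\big[(b,d)\le(s,t)\big]-\mathbf 1\big[(d,d)\le(s,t)\big]\Big).$$

So, off the diagonal, $\partial\,\mathsf{null}_M(b,d)$ is the multiplicity of $[b,d)$ in $\mathcal B(M)$.

**Matchings.** A matching in [GM] consists of a poset $R$, a finitely supported function $\nu\colon\bar R\to\mathbb Z_{\ge0}$, and two monotone maps $R\to P$ that push $\nu$ forward to the two diagrams off the diagonal. Its cost is the largest $\ell^\infty$ distance between the two images of a point in the support of $\nu$.

Suppose $\mathcal B(M)\sim_r\mathcal B(N)$. Finite bars are paired only with finite bars, possibly empty. Take $R=P^2$ with its two projections. For each pair $[b,d)\leftrightarrow[b',d')$ of finite bars, add $1$ to $\nu$ at $((b,b'),(d,d'))$. This is a matching of cost at most $r$, so the Theorem gives (GM).

**Galois interleavings.** The same bound holds for the Galois interleaving distance of [GM]. A Galois interleaving of cost at most $\varepsilon$ is a module $\Gamma$ on a poset $R$, with monotone maps $\iota_0,\iota_1\colon P\to R$ such that $\Gamma\iota_0\cong M$ and $\Gamma\iota_1\cong N$. These maps have left adjoints $\pi_0,\pi_1$ satisfying $\pi_i\iota_i=\mathrm{id}$ and $|\pi_0-\pi_1|\le\varepsilon$. Then $\pi_1\iota_0(t)\le t+\varepsilon$, so $\iota_0(t)\le\iota_1(t+\varepsilon)$. Symmetrically, $\iota_1(t)\le\iota_0(t+\varepsilon)$. Applying $\Gamma$ to these inequalities gives an ordinary $\varepsilon$-interleaving.

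## 5. Scope

The brevity of Section 3 does not depend on constructibility. Let $M,N$ be arbitrary pointwise finite-dimensional modules on $\mathbb R$. As in [BL15] and [Bj], define barcodes by the structure theorem: a pointwise finite-dimensional module on $\mathbb R$ or $\mathbb Z$ is a direct sum of interval modules [CB], and the multiset of intervals is unique by the Krull–Remak–Schmidt–Azumaya theorem.

Extend the strip and the grids in both directions. Restriction to a grid $G$ replaces each interval $I$ by $I\cap G$. For a half-open bar this is the rounding of Lemma 2. For any other interval it still gives a half-open grid bar, possibly empty, with each finite endpoint moved by at most the spacing of $G$. Property (1) holds for infinite multisets with the same proof. Steps 1–3 then give $d_B\le d_I$ in this generality.

The methods of [BL15] and [Mo] give additional information that this proof does not: they build a matching from a single morphism, and they track open and closed endpoints. The stability inequality requires neither.

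## References

* **[BL15]** U. Bauer and M. Lesnick, *Induced matchings and the algebraic stability of persistence barcodes*, J. Comput. Geom. 6 (2015), 162–191. arXiv:1311.3681.
* **[BL20]** U. Bauer and M. Lesnick, *Persistence diagrams as diagrams: a categorification of the stability theorem*, in Topological Data Analysis, Abel Symposia 15, Springer, 2020. arXiv:1610.10085.
* **[Bj]** H. B. Bjerkevik, *On the stability of interval decomposable persistence modules*, Discrete Comput. Geom. 66 (2021), 92–121. arXiv:1609.02086.
* **[CB]** W. Crawley-Boevey, *Decomposition of pointwise finite-dimensional persistence modules*, J. Algebra Appl. 14 (2015), 1550066.
* **[CCGGO]** F. Chazal, D. Cohen-Steiner, M. Glisse, L. J. Guibas and S. Y. Oudot, *Proximity of persistence modules and their diagrams*, Proc. 25th Symposium on Computational Geometry (2009), 237–246.
* **[CdSGO]** F. Chazal, V. de Silva, M. Glisse and S. Oudot, *The Structure and Stability of Persistence Modules*, Springer, 2016. arXiv:1207.3674.
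* **[CEH]** D. Cohen-Steiner, H. Edelsbrunner and J. Harer, *Stability of persistence diagrams*, Discrete Comput. Geom. 37 (2007), 103–120.
* **[GM]** A. B. Gülen and A. McCleary, *Galois connections in persistent homology*, arXiv:2201.06650.
* **[Mo]** M. Moy, *Matrix algebra for persistence modules yields a proof of the isometry theorem*, arXiv:2608.18517 (2026).
* **[ST]** P. Skraba and K. Turner, *Notes on an elementary proof for the stability of persistence diagrams*, arXiv:2103.10723.
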